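\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremi}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\shI}{\mathcal{I}}
\newcommand{\shN}{\mathcal{N}}
\newcommand{\foW}{\mathfrak{W}}
\newcommand{\foX}{\mathfrak{X}}
\newcommand{\foZ}{\mathfrak{Z}}
\newcommand{\maxid}{\mathfrak{m}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title[Kummer surfaces via double coverings]
{Kummer surfaces for the cuspidal rational curve via double coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

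\begin{abstract}
In characteristic two, Schr\"oer divided the selfproduct of the cuspidal
rational curve by certain actions of $\alpha_2$. He proved that the quotients
resolve to supersingular K3 surfaces of Artin invariant one or two, and that
they can be resolved simultaneously after a purely inseparable base change.
We give short proofs of these results. A Koszul complex exhibits the quotient
as a double covering of $\PP^1\times\PP^1$, a count of logarithmic derivatives
gives the Artin invariant, and blowing up twenty sections resolves the family.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $k$ be a field of characteristic two. By the work of Shioda \cite{Shioda}
and Katsura \cite{Katsura}, the quotient of a supersingular abelian surface
over $k$ by the sign involution is geometrically rational, so it does not
lead to a K3 surface. Schr\"oer \cite{Schroeer} found a substitute. Take two
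copies of the cuspidal rational curve
$$
C=\Spec k[u^2,u^3]\cup\Spec k[u^{-1}],
$$
with coordinates $u$ and $v$. For $r,s\in k$, the vector field
$$
\delta=(u^{-2}+r)\frac{\partial}{\partial u}+(v^{-2}+s)\frac{\partial}{\partial v}
$$
on $Y=C\times C$ has square zero, and thus defines an action of the group
scheme $\alpha_2$. The quotient $Z=Z_{r,s}=Y/\alpha_2$ is the topological
space of $Y$, endowed with the kernel of $\delta:\O_Y\ra\O_Y$. Write $X\ra Z$
for its minimal resolution. Our purpose is to give short proofs for the three
main results of \cite{Schroeer}. The first is Theorem 8.2 there.

\begin{theoremi}
\label{first}
If $k$ is perfect and $(r,s)\neq(0,0)$, then $X$ is a K3 surface.
\end{theoremi}

A K3 surface over an algebraically closed field is \emph{supersingular} if its
Picard lattice has rank $22$. In characteristic two the discriminant is then
written $-2^{2\sigma_0}$, and $\sigma_0$ is the \emph{Artin invariant}. The
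second result, in the precise form of \cite{Schroeer}, Proposition 9.2, reads:

\begin{theoremi}
\label{second}
If $k$ is algebraically closed and $(r,s)\neq(0,0)$, then $X$ is supersingular.
It has $\sigma_0=1$ for $(r:s)\in\PP^1(\FF_4)$, and $\sigma_0=2$ otherwise.
\end{theoremi}

Treating $r,s$ as indeterminates, one obtains a family $\foZ\ra S$ over
$S=\Spec k[r,s]-0$. Let $S'=\Spec k[\sqrt r,\sqrt s]-0$, which is purely
inseparable over $S$ and projects to $\PP^1=\Proj k[\sqrt r,\sqrt s]$.
The third result combines Theorems 12.1 and 13.1 of \cite{Schroeer}.

\begin{theoremi}
\label{third}
Over any field $k$ of characteristic two, there are a smooth projective family
$\foX\ra\PP^1$ and an $S'$-morphism $\foX\times_{\PP^1}S'\ra\foZ\times_SS'$
that is the minimal resolution on each fiber.
\end{theoremi}

The original proof of Theorem \ref{first} passes through dualizing sheaves of
quotients, explicit resolutions and the Enriques classification. Theorem
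\ref{second} is deduced from the reducible fibers and the sections of a
quasielliptic fibration. For Theorem \ref{third}, six blowing ups of Weil
divisors are followed through a degeneration of such fibers, and the descent
to $\PP^1$ uses the moduli space of marked K3 surfaces.

Later work has mainly extended the construction. Shimada and Zhang
\cite{Shimada-Zhang} start from Theorems \ref{first} and \ref{second}, complete
Schr\"oer's affine equation to a double plane, and prove that every
supersingular K3 surface with $\sigma_0\leq2$ occurs. Kond\=o and Schr\"oer
\cite{Kondo-Schroeer} include actions of $\mu_2$, again by means of
quasielliptic fibrations. Matsumoto \cite{Matsumoto} develops a general theory
of inseparable Kummer surfaces, using Kummer lattices and the Cartier operator
on double coverings. Kummer constructions in families are studied in
\cite{Bergqvist} and \cite{Schroeer-families}; the resolutions in the latter
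come from one-dimensional centers and from $\ell$-adic local systems.

Our proofs use no fibrations, no classification of surfaces and no moduli
spaces. They rest on three observations. First, $\delta$ is the differential of
a Koszul complex on $\PP^1\times\PP^1$. This shows, over any base ring, that $Z$
is a double covering given by a form of bidegree $(4,4)$. Second, the index of
the obvious sublattice in $\Pic(X)$ is the number of polynomials $h$ with
$\delta(h)=h^2$, and these have degree at most three. Third, all the resolutions
$X\ra Z$ have the same number of exceptional curves, namely twenty. This forces
the twenty blowing ups that resolve the generic fiber to resolve every other
fiber too, so the degenerations never have to be examined.

The tools are classical. The local equations of $Z$, computed chart by chart,
and the translations and scalings used below appear in \cite{Schroeer},
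Sections 4--7. The description of divisor classes by logarithmic derivatives is
Samuel's \cite{Samuel}, and Blass and Lang \cite{Blass-Lang} used it to study
Zariski surfaces and their Artin invariants. Lemma \ref{section} is an instance
of Hironaka's normal flatness \cite{Hironaka}. We prove what we need of all
this. Apart from textbook material, we quote only the properties of rational
double points listed in Section \ref{k3}, and the bound on the Picard number
recalled in Section \ref{artin}.

Section \ref{covering} contains the equation of the quotient. Theorems
\ref{first}, \ref{second} and \ref{third} are proved in Sections \ref{k3},
\ref{artin} and \ref{simultaneous}, respectively.

\section{The quotient as a double covering}
\label{covering}

In this section we work over an arbitrary $k$-algebra $R$, with parameters
$r,s\in R$. Put
$$
x=u^{-1},\quad y=v^{-1},\quad a=x^2,\quad b=y^2,\quad A=a^2+ra,\quad B=b^2+sb.
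$$
Then $\delta(x)=A$ and $\delta(y)=B$. The functions $a,b$ define a finite
morphism $Y\ra Q=\PP^1\times\PP^1$. It is a homeomorphism, and we regard all
sheaves as sheaves on $Q$. Let $\O_Q(i,j)$ be the invertible sheaf attached to
the divisor $i\{a=\infty\}+j\{b=\infty\}$.

\begin{proposition}
\label{equation}
We have $\O_Z=\O_Q\oplus\O_Q(-2,-2)c$, where $c=Bx+Ay$. Thus $Z$ is the
hypersurface
\begin{equation}
\label{affine}
c^2=aB^2+bA^2=ab\bigl(a(a+r)^2+b(b+s)^2\bigr)
\end{equation}
in the total space of $\O_Q(2,2)$. In particular, $Z$ is flat over $R$, and its
formation commutes with base change.
\end{proposition}

\begin{proof}
The ring $R[u^{-1}]$ has basis $1,x$ over $R[a]$, and $R[u^2,u^3]$ has basis
$1,a^{-2}x$ over $R[a^{-1}]$. Therefore
$$
\O_Y=\O_Q\oplus\O_Q(-2,0)x\oplus\O_Q(0,-2)y\oplus\O_Q(-2,-2)xy.
$$
The derivation $\delta$ is $\O_Q$-linear, and given by
\begin{equation}
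\label{delta}
\delta(h_0+h_1x+h_2y+h_3xy)=(Ah_1+Bh_2)+h_3(Bx+Ay).
\end{equation}
This is the differential of the Koszul complex
$$
0\lra\O_Q(-2,-2)\lra\O_Q(-2,0)\oplus\O_Q(0,-2)\lra\O_Q
$$
for the sections $A$ of $\O_Q(2,0)$ and $B$ of $\O_Q(0,2)$. Being monic
quadratic polynomials in different variables, these have no common zero at
infinity and form a regular sequence in $R[a,b]$. So the displayed sequence is
exact, and the kernel of $\delta$ is $\O_Q\oplus\O_Q(-2,-2)\delta(xy)$.
Squaring $c=\delta(xy)$ gives (\ref{affine}).
\end{proof}

At infinity we use $a'=1/a$ and $b'=1/b$. With $c''=c/a^2$ and $c'=c/(a^2b^2)$,
the equation takes the forms
\begin{align}
c''^2&=a'^3B^2+b(1+ra')^2,\label{mixed}\\
c'^2&=a'^3(1+sb')^2+b'^3(1+ra')^2.\label{infinity}
\end{align}

\section{Singularities and K3 surfaces}
\label{k3}

We recall three standard facts on rational double points over an algebraically
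closed field of characteristic two. Let $W$ be a proper normal surface with at
most rational double points. Write $\tilde W\ra W$ for the minimal resolution,
and $\ell(W)$ for its number of exceptional curves.

\begin{itemize}
\item[(R1)] For $m\geq2$, the formal equation $\zeta^2=\xi\eta(\xi^{m-1}+\eta)$
defines a rational double point of type $D_{2m}$ (\cite{Artin 1977}, Section 3).
It has $2m$ exceptional curves, whose intersection matrix has determinant $4$.
\item[(R2)] The sheaf $\omega_{\tilde W}$ is the preimage of $\omega_W$, and
$H^i(\tilde W,\O_{\tilde W})=H^i(W,\O_W)$. The singularities of $W$ have
embedding dimension three and multiplicity two (\cite{Artin 1962},
\cite{Artin 1966}).
\item[(R3)] The blowing up $W'\ra W$ of a singular point is normal with at most
rational double points, and $\tilde W$ is also its minimal resolution
(\cite{Artin 1966}, Theorem 4; \cite{Lipman}, Theorem 4.1 and Proposition 8.1).
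In particular, $\ell(W')<\ell(W)$.
\end{itemize}

Now let $R=k$ and $(r,s)\neq(0,0)$. The common zeros of $A$ and $B$ form the set
$\Sigma=\{0,r\}\times\{0,s\}\subset Q$. Its cardinality $n$ is four if
$rs\neq0$, and two otherwise. If $r,s$ are squares, the affine surface
(\ref{affine}) has the automorphisms
\begin{equation}
\label{translations}
(a,b,c)\longmapsto(a+r,b,c+\sqrt rB),\qquad
(a,b,c)\longmapsto(a,b+s,c+\sqrt sA).
\end{equation}
The group they generate permutes the points over $\Sigma$ transitively.

\begin{proposition}
\label{singularities}
Let $k$ be algebraically closed. Then $Z$ is normal, and its singularities are
the $n+1$ points over $(\infty,\infty)$ and $\Sigma$. The first is a rational
double point of type $D_4$. The others are rational double points of type $D_4$
if $n=4$, and of type $D_8$ if $n=2$. In both cases $\ell(Z)=20$.
\end{proposition}

\begin{proof}
The partial derivatives of the right side of (\ref{affine}) are $B^2$ and $A^2$,
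so the singularities of the affine part are the points over $\Sigma$. In
(\ref{mixed}), the derivative with respect to $b$ equals $1$ along $a'=0$. By
symmetry, the only further singularity is the origin of (\ref{infinity}). A
two-dimensional hypersurface with finitely many singular points is normal.

By (\ref{translations}), it suffices to examine the origins of (\ref{affine})
and (\ref{infinity}). For the former we may assume $s\neq0$, and use the
following formal coordinates, where $\eta=b(b+s)^2$:
$$
\begin{array}{llll}
r\neq0:\quad&\xi=a(a+r)^2,\quad&\zeta=(a+r)(b+s)c,\quad&\zeta^2=\xi\eta(\xi+\eta);\\[.5ex]
r=0:&\xi=a,&\zeta=(b+s)c,&\zeta^2=\xi\eta(\xi^3+\eta).
\end{array}
$$
These are $D_4$ and $D_8$, by (R1). For the latter, divide (\ref{infinity}) by
$(1+ra')^2(1+sb')^2$. Since units in $k[[a',b']]$ have cube roots, we obtain
$\zeta^2=\xi^3+\eta^3$ with $\xi=a'(1+ra')^{-2/3}$ and $\eta=b'(1+sb')^{-2/3}$.
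This cubic form has three distinct linear factors, so a linear substitution
turns it into $\xi\eta(\xi+\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{first}]
We have to check that $X$ is smooth, with $\omega_X=\O_X$, $h^0(\O_X)=1$ and
$h^1(\O_X)=0$. As $k$ is perfect, we may pass to its algebraic closure. By
Proposition \ref{equation} and adjunction, $\omega_Z$ is the preimage of
$\omega_Q\otimes\O_Q(2,2)=\O_Q$. The sheaf $\O_Z=\O_Q\oplus\O_Q(-2,-2)$ has
$h^0=1$ and $h^1=0$. By Proposition \ref{singularities} and (R2), the smooth
surface $X$ inherits these properties.
\end{proof}

\begin{remark}
In the excluded case $r=s=0$, put $t=b/a$. Then (\ref{affine}) becomes
$c''^2=a(t^4+t)$. So the function field is $k(t,c'')$, and $Z$ is rational.
\end{remark}

\section{Logarithmic derivatives and Artin invariants}
\label{artin}

Here $k$ is algebraically closed and $(r,s)\neq(0,0)$. Let $U\subset Y$ and
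$V\subset Z$ be the preimages of $\Spec k[a,b]-\Sigma$. Then $U$ is the plane
$\Spec k[x,y]$ with $n$ points removed. The scheme $V$ is smooth, so we may view
it as an open subset of $X$. We compute its Picard group by Samuel's method
\cite{Samuel}, in terms of the additive group
$$
N=\{h\in k[x,y]\mid\delta(h)=h^2\}.
$$

\begin{lemma}
\label{descent}
The group $\Pic(V)$ is isomorphic to $N$.
\end{lemma}

\begin{proof}
Let $\shN\subset\O_U$ be the sheaf of solutions of $\delta(h)=h^2$. Since
$\delta\circ\delta=0$, it contains $\delta(g)/g$ for each unit $g$. We claim
that the resulting sequence of Zariski sheaves
$$
1\lra\O_V^\times\lra\O_U^\times\xrightarrow{\ g\mapsto\delta(g)/g\ }\shN\lra0
$$
is exact. Only surjectivity needs an argument. Let $h$ be a germ of $\shN$ at a
closed point $z\in U$. One of $A,B$ is a unit at $z$, say $A$. Then
$\theta=(x-x(z))/A$ vanishes at $z$ and has $\delta(\theta)=1$. Hence
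$g=1+\theta h$ is a unit, and $\delta(g)=h+\theta h^2=gh$.

The regular functions on $U$ are the polynomials. So $H^0(U,\shN)=N$, and the
global units are constants, which map to zero in $N$. As $\Pic(U)=0$, the
coboundary $N\ra\Pic(V)$ is bijective.
\end{proof}

\begin{lemma}
\label{count}
The group $N$ has order $4ne$, where $e=2$ if $r^3=s^3$, and $e=1$ otherwise.
\end{lemma}

\begin{proof}
The derivation $\delta$ raises degrees in $k[x,y]$ by at most three, so each
$h\in N$ has degree at most three. Write $h=h_0+h_1x+h_2y+h_3xy$ with
$h_i\in k[a,b]$. The degree bound gives
$$
h_1=\epsilon_1a+\beta_1b+\gamma_1,\qquad h_2=\beta_2a+\epsilon_2b+\gamma_2
$$
with coefficients in $k$. By (\ref{delta}), and because $h^2\in k[a,b]$, the
equation $\delta(h)=h^2$ is equivalent to
$$
h_3=0\quad\text{and}\quad h_0^2=ah_1^2+bh_2^2+Ah_1+Bh_2.
$$
So we must count the pairs $(h_1,h_2)$ for which the last expression is a
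square in $k[a,b]$. This means that the coefficients of
$a^3,b^3,a,b,ab^2,a^2b,ab$ vanish. In this order, the conditions are
\begin{gather*}
\epsilon_1^2=\epsilon_1,\qquad\epsilon_2^2=\epsilon_2,\qquad
\gamma_1^2=r\gamma_1,\qquad\gamma_2^2=s\gamma_2,\\
\beta_1^2=\beta_2,\qquad\beta_2^2=\beta_1,\qquad r\beta_1=s\beta_2.
\end{gather*}
The first line has $4n$ solutions. A nonzero solution of the second line
amounts to an element $\beta_1\in\FF_4^\times$ with $r=s\beta_1$. There is
exactly one if $r^3=s^3$, and none otherwise.
\end{proof}

Recall that the Picard group of a K3 surface is a nondegenerate lattice of rank
at most $22$ (\cite{Huybrechts}, Chapter 1).

\begin{proof}[Proof of Theorem \ref{second}]
Let $L\subset\Pic(X)$ be generated by the irreducible components of $X-V$. Then
$\Pic(X)/L=\Pic(V)$, which has order $4ne$ by the two lemmas.

The Cartier divisors $a=\infty$ and $b=\infty$ on $Z$ are prime divisors: for
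$a'=0$, Equation (\ref{mixed}) reads $c''^2=b$, and the other case is symmetric.
Hence $L$ is generated by their total transforms $F_1,F_2$ on $X$, together
with the twenty exceptional curves. The $F_i$ are orthogonal to the exceptional
curves, and satisfy $F_i^2=0$ and $F_1\cdot F_2=2$. By (R1), the intersection
matrix of these $22$ generators has determinant $-4\cdot4^{n+1}$. So $\Pic(X)$
has rank $22$, and
$$
2^{2\sigma_0}=\frac{4^{n+2}}{(4ne)^2},\qquad\text{that is,}\qquad
2^{\sigma_0}=\frac{2^n}{ne}.
$$
If $rs=0$, then $(n,e)=(2,1)$. If $r^3=s^3$, then $(n,e)=(4,2)$. These two cases
make up $\PP^1(\FF_4)$, and both give $\sigma_0=1$. In all other cases
$(n,e)=(4,1)$, whence $\sigma_0=2$.
\end{proof}

\section{Simultaneous resolution}
\label{simultaneous}

The ground field $k$ is again arbitrary of characteristic two. Put
$\lambda=\sqrt r$ and $\mu=\sqrt s$, now regarded as indeterminates. Let
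$T=\Proj k[\lambda,\mu]$, with coordinate $\tau=\mu/\lambda$ and function field
$K=k(\tau)$. We call a flat projective morphism $\foW\ra T$ an \emph{RDP family}
if its geometric fibers are normal surfaces with at most rational double points.

\begin{lemma}
\label{section}
Let $\foW\ra T$ be an RDP family, and $\Gamma\subset\foW$ be the closure of a
$K$-rational point at which the generic fiber is not smooth. Then $\Gamma$ is a
section, and meets each geometric fiber in a singular point. The blowing up of
$\Gamma$ is an RDP family, whose geometric fibers are the blowing ups of these
points.
\end{lemma}

\begin{proof}
The closure is a section because $\foW$ is proper over the regular curve $T$.
It lies in the nonsmooth locus of $\foW\ra T$, because this locus is closed.

Let $\shI$ be the ideal of $\Gamma$. For $i\geq1$, regard $\O_\foW/\shI^i$ as a
coherent sheaf on $T$. Its fiber at a geometric point $t$ is
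$\O_{\foW_t}/\maxid^i$, where $\maxid$ is the ideal of the point $\Gamma_t$.
Since this point is a hypersurface singularity of multiplicity two, the fiber
has dimension $\binom{i+2}{3}-\binom{i}{3}=i^2$, independently of $t$. So
$\O_\foW/\shI^i$ is flat over $T$. It follows that $\shI^i$ is flat over $T$,
and restricts to $\maxid^i$ on $\foW_t$. Hence $\Proj(\bigoplus\shI^i)$ is flat
over $T$ and has the asserted fibers. It is an RDP family by (R3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{third}]
We first descend the singular family to $T$. For a unit $t$ in any parameter
ring, the formula $(a,b,c)\mapsto(t^2a,t^2b,t^5c)$ defines an isomorphism
$\phi_t:Z_{r,s}\ra Z_{t^2r,t^2s}$, and $\phi_t\phi_{t'}=\phi_{tt'}$. Glue
$Z_{1,\tau^2}$ over $k[\tau]$ to $Z_{\tau^{-2},1}$ over $k[\tau^{-1}]$ by means
of $\phi_{1/\tau}$. The result $\foW\ra T$ is finite over a fiber product of two
$\PP^1$-bundles, hence projective. By Propositions \ref{equation} and
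\ref{singularities} it is an RDP family, and all its geometric fibers have
$\ell=20$. Since $\phi_\mu\phi_{1/\tau}=\phi_\lambda$, the maps $\phi_\lambda$
and $\phi_\mu$ glue to an isomorphism $\foW\times_TS'\ra\foZ\times_SS'$. So it
is enough to resolve $\foW\ra T$ simultaneously.

Next we find twenty centers in the generic fiber $Z_{1,\tau^2}\otimes K$. Its
parameters are squares in $K$, so the automorphisms (\ref{translations}) are
defined over $K$. By (\ref{affine}) and (\ref{infinity}), each of its five
nonsmooth points is therefore the origin of a chart over $K$ with equation
$$
\zeta^2=q(\xi,\eta)+(\text{terms of degree $\geq4$ in $\xi,\eta$}).
$$
Here $q=\xi\eta(\xi+\tau^4\eta)$ for the four points over $\Sigma$, and
$q=\xi^3+\eta^3$ for the point at infinity. Blow up such a point. In the chart
$\eta=\xi\eta_1$, $\zeta=\xi\zeta_1$, the equation becomes
$$
\zeta_1^2\equiv\xi\,q(1,\eta_1)\pmod{\xi^2},
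$$
and similarly with $\xi,\eta$ interchanged. So each of the three zeros of $q$
on the projective line gives a nonsmooth point on the exceptional curve. This
yields fifteen further points.

Suppose $\FF_4\subset k$. Then all these points are $K$-rational. Apply Lemma
\ref{section} twenty times in succession, to the five points and to the fifteen
points over them. We obtain an RDP family $\foX\ra T$ with a morphism to $\foW$.
On every geometric fiber, each step blows up a singular point. By (R3), it
preserves the minimal resolution and lowers $\ell$. As we started from
$\ell=20$, we end with $\ell=0$. Thus $\foX\ra T$ is smooth, and $\foX\ra\foW$
is the minimal resolution on every geometric fiber, hence on every fiber.

If $\FF_4\not\subset k$, carry out this construction over $k\otimes_{\FF_2}\FF_4$,
beginning with the point at infinity and the three points over it. The cubic
part of (\ref{infinity}) does not involve the parameters. So the closures of
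those three points are the sections $\xi=\zeta_1=0$, $\eta_1^3=1$, where
$(\xi,\eta,\zeta)=(a',b',c')$ over either chart of $T$. They are pairwise
disjoint, so blowing them up in succession is the same as blowing up their
union, which is defined over $k$. All other centers are closures of
$K$-rational points. Hence $\foX\ra\foW$ is defined over $k$.
\end{proof}

\begin{remark}
By Theorem \ref{second}, the geometric fibers of $\foX\ra\PP^1$ are supersingular
K3 surfaces, with $\sigma_0=1$ over the five points of $\PP^1(\FF_4)$ and
$\sigma_0=2$ elsewhere. Simultaneous resolutions need not be unique, and we do
not claim that ours coincides with the one constructed in \cite{Schroeer}.
\end{remark}

\end{document}
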